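# Four barely lonely runners: a short proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yi, Gill, Kim and Bu classified the sets of four integer speeds whose maximum loneliness is less than 1/4. Both of their proofs rely on computer searches. We give a short, self-contained proof of the full classification, including the exact values, using no computer and no geometry of numbers. A parity argument shows that one speed is the sum of two others. A linear function on a triangle then determines the fourth speed.

## 1. Introduction

Let $\|z\|$ be the distance from $z$ to the nearest integer. For a finite set $V$ of positive integers, called speeds, put
$$\mathrm{ML}(V)=\max_{t\in\mathbb R}\ \min_{v\in V}\|vt\|.$$
Call $V$ *primitive* if its greatest common divisor is 1. For integers $x,y\ge1$ write $V(x,y)=\{x,\,y,\,x+y,\,x+2y\}$. We give a new proof of the following result.

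**Theorem** (Yi, Gill, Kim and Bu [11, Theorem 1.1]). *Let $V$ be a primitive set of four distinct positive integers. Then $\mathrm{ML}(V)<1/4$ if and only if one of the following holds.*

- **(a)** *$V=\{1,2,3,4k\}$ with $k\ge1$. Then $\mathrm{ML}(V)=k/(4k+1)$.*
- **(b)** *$V=V(x,y)$ with $\gcd(x,y)=1$, $x\ne y$, $y\not\equiv x$ and $y\not\equiv 2x \pmod 4$. Then $\mathrm{ML}(V)=m/(4m+2)$, where $m=\max(m_1,m_3)$.*
- **(c)** *$V=\{1,3,4,14\}$. Then $\mathrm{ML}(V)=4/17$.*

*In (b), with $r=(y-x)\bmod 4$ and $r'=(y-2x)\bmod 4$, the integers $m_1,m_3$ are*
$$
m_1=\begin{cases}(x+y-1)/2,&r=1,\\ (x+3y-2)/4,&r=2,\\ (x+3y-1)/2,&r=3,\end{cases}
\qquad
m_3=\begin{cases}(2x+y-1)/2,&r'=1,\\ (2x+3y-2)/4,&r'=2,\\ (2x+3y-1)/2,&r'=3.\end{cases}
$$

### Previous work

The bound $\mathrm{ML}\ge1/5$ for four speeds is due to Cusick and Pomerance [5], with a short proof by Bienia, Goddyn, Gvozdjak, Sebő and Tarsi [3]. Chen determined the cases of equality (see [10, Section 4]). The two infinite families occur in work on distance graphs by Liu and Zhu [9] and by Barajas and Serra [1].

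Kravitz [8] asked for all values below $1/4$ and computed those in (a). Fan and Sun [6] found further values within (b), and settled the case in which two speeds have a common factor at least 3. Jain and Kravitz [7] determined the values up to finitely many exceptions. Cordella [4] found the set (c) by computer.

The complete classification has two proofs in [11].

1. The first uses theorems of Vaaler and Minkowski, an enumeration of 7,011,052 lattices, and a search through 800,816,099 quadruples.
2. The second uses a search tree over reduced bases of the lattice of relations. It is much smaller, with 255 noncritical leaves and 4,810 candidate vectors, but is still a computer proof.

The tree method is due to Bonfioli, who used it to verify the set of values in Lean, as reported in [11]. I know of no earlier proof without a computer.

### What is new

The statement is that of [11]. The new contribution is a proof by hand that the list is complete, which is the part that needed a computer. Call three distinct positive integers a *Schur triple* if one is the sum of the other two. The proof has two steps.

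- Every quadruple with $\mathrm{ML}<1/4$ contains a Schur triple (Section 3). In [11] this is deduced from the classification. Here it is proved directly.
- A Schur triple can be completed only in the listed ways (Section 4). One argument covers all but four triples, and these four are checked in a few lines.

Section 5 computes the values. No outside result is used in any proof. The results of [11] on five or more speeds are not treated here.

## 2. Tools

An integer $v$ is *safe* at time $t$ if $\|vt\|\ge1/4$, and *unsafe* otherwise. The sign of $v$ is irrelevant. Its *position* is $vt$ modulo 1. Thus $\mathrm{ML}(V)<1/4$ means that the speeds are never all safe at once.

We use four simple facts. The first is the "pre-jump" of [3].

**(F1)** *If $h\ge1$ and $h\nmid v$, then for every $t$ the positions of $v$ at the times $t+i/h$, $i\in\mathbb Z$, meet every closed half circle.*

Indeed, they form at least two equally spaced points.

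**(F2)** *If $z_0,\dots,z_L\in(-\frac14,\frac14)$ and $z_{i+1}-z_i\equiv\delta\pmod 1$ for all $i$, where $|\delta|\le\frac12$, then $z_i=z_0+i\delta$.*

Indeed, $z_{i+1}-z_i-\delta$ is an integer of absolute value less than 1.

**(F3)** *Two positive integers $u\le v$ are both safe at some time in $(0,\frac1{2u}]$.*

If $v\le3u$, take $\frac1{4u}$. Otherwise $v$ travels more than half a lap during $[\frac1{4u},\frac1{2u}]$, while $u$ stays safe.

**(F4)** *Let $p,q$ have opposite parity and let $\|ps\|+\|qs\|\le\frac12$. Then the odd integers $p-q$ and $p+q$ are both safe at one of the times $\frac s2$, $\frac{s+1}2$. At both times an even speed $2u$ has position $us$.*

Indeed, $v$ is safe at $t$ exactly when $\cos2\pi vt\le0$, and
$$2\cos\big(\pi(p-q)s\big)\cos\big(\pi(p+q)s\big)=\cos2\pi ps+\cos2\pi qs\ge0 .$$
Replacing $s$ by $s+1$ reverses the signs of both cosines on the left.

Part (ii) of the next lemma is a variant of a lemma of Fan and Sun [6], whose proof also rests on (F2).

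**Lemma 1.** *Let $n\ge1$, $u$ and $v$ be integers.*

*(i) If $v$ is unsafe at every time $j/n$, $j\in\mathbb Z$, with $\|uj/n\|\le\frac14$, then $v\equiv0$ or $v\equiv\pm u\pmod n$.*

*(ii) If $n\nmid u$, $n\nmid v$, and $u,v$ are never both safe at a time $j/n$, then $n=5h$ for a common divisor $h$ of $u$ and $v$, and $v\equiv\pm2u\pmod n$.*

*Proof.* Put $h=\gcd(u,n)$ and $N=n/h$. In (i) let $t=0$. In (ii) let $t=j/n$ be a time at which $u$ is safe, which exists by (F1). The times $t+i/h$ are multiples of $1/n$, and $u$ has the same position at all of them. So $v$ is unsafe at all of them, and (F1) gives $h\mid v$.

Since $u/h$ is invertible modulo $N$, we have $v\equiv ku\pmod n$ for an integer $k$ with $|k|\le N/2$. The positions of $(u,v)$ at the times $j/n$ are exactly the pairs $(i/N,\,ki/N)$, $i\in\mathbb Z$.

(i) We must show $|k|\le1$. This is clear if $N\le3$. If $N\ge4$, then $L=\lfloor N/4\rfloor>N/8$. Applying (F2) to the positions $ki/N$, $0\le i\le L$, gives $L|k|/N<\frac14$. So $|k|<2$.

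(ii) Here $k\ne0$ because $n\nmid v$, and $k\ne\pm1$ because $u$ is safe at $t$ and $v$ is not. So $|k|\ge2$ and $N\ge4$. The interval $[N/4,3N/4]$ contains at least $(N-1)/2$ consecutive integers $i$, and $\|ki/N\|<\frac14$ for each of them. By (F2),
$$\frac{N-3}2\cdot\frac2N<\frac12,$$
so $N\le5$ and $k=\pm2$. If $N=4$, then $i=1$ makes both speeds safe. Hence $N=5$. ∎

The following is the classical three-speed case of the Lonely Runner Conjecture [2].

**Lemma 2.** *Any three distinct positive integers are all safe at some time.*

*Proof.* We may assume that their greatest common divisor is 1. If all are odd, take $t=\frac12$. If exactly one is odd, make the other two safe by (F3) and apply (F1) with $h=2$.

Otherwise the speeds are $p-q$, $p+q$ and $2u$, with $p>q\ge1$ of opposite parity. By (F4) we need a time $s$ at which $u$ is safe and $\|ps\|+\|qs\|\le\frac12$. If $p\nmid u$, some $s=j/p$ works by (F1). If $p\mid u$, take $s=\frac1{4u}$. ∎

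**Throughout Sections 3 and 4, $V$ is a primitive set of four distinct positive integers with $\mathrm{ML}(V)<1/4$.**

Any three speeds of $V$ have greatest common divisor 1. For if they had a common divisor $h>1$, we could make them safe by Lemma 2, and then make the fourth safe by (F1) without moving them. Also, the time $\frac14$ shows that some speed is divisible by 4. Therefore $V$ has either three or two odd elements.

## 3. There is a Schur triple

**Proposition 3.** *$V$ contains a Schur triple.*

The idea is to look at times when two odd runners are at the same or at mirror-image positions. At these times Lemma 1 applies.

### Proof for three odd speeds

Let $d$ be the even speed, so that $4\mid d$. Give the odd speeds signs so that all are congruent to 1 modulo 4, and call the resulting integers $a<b<c$. Adding $\frac14$ to the time fixes the position of $d$ and advances those of $a,b,c$ by $\frac14$. Any closed arc of length $\frac14$ can be moved into $[\frac14,\frac34]$ by such steps. Hence:

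> Whenever the positions of $a,b,c$ lie in a closed arc of length $\frac14$, the speed $d$ is unsafe.

Put $n=c-a$. The condition holds for $0\le t\le\frac1{4n}$, and $d$ is safe at $\frac1{4d}$. So $d<n$.

At a time $j/n$ the positions of $a$ and $c$ coincide, so the condition holds if $\|(b-a)j/n\|\le\frac14$. By Lemma 1(i), $d\equiv0$ or $d\equiv\pm(b-a)\pmod n$. As $0<d<n$, we get $d=b-a$ or $d=c-b$. Taking absolute values gives a Schur triple. ∎

### Proof for two odd speeds

Write $V=\{p-q,\ p+q,\ 2u,\ 2v\}$, where $p>q\ge1$ have opposite parity and $1\le u<v$. Then $\gcd(p,q,u,v)=1$. If $u$ or $v$ lies in $\{p,q\}$, we have a Schur triple. Suppose that neither does. By (F4),
$$u\text{ and }v\text{ are both safe at }s\quad\Longrightarrow\quad\|ps\|+\|qs\|>\tfrac12.\tag{1}$$
Applying (1) at the time given by (F3) yields $u<p+q$. Since $u\notin\{p,q\}$, it follows that
$$u\not\equiv0,\qquad u\not\equiv q\pmod p.\tag{2}$$
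In particular $p\ge3$, because $p=2$ would force $q=1$.

**Case 1: $p\mid v$.** Then $v\ge2p$. Suppose that $u$ is safe at a time $j/p$. At both times $s=\frac jp\pm\frac1{4v}$ the speed $v$ is safe. The position of $u$ has moved by less than $\frac14$, so for one choice of sign $u$ is still safe. By (1),
$$\frac12<\Big\|\frac{qj}p\Big\|+\frac{p+q}{4v}<\Big\|\frac{qj}p\Big\|+\frac14 .$$
Thus $u$ is unsafe at $j/p$ whenever $\|qj/p\|\le\frac14$. Lemma 1(i) and (2) give $u\equiv-q\pmod p$. A common divisor of $p$ and $q$ now divides $u$ and $v$, so $\gcd(p,q)=1$.

Put $\eta=\lceil p/4\rceil/p\in[\frac14,\frac12]$. Choose $j$ with $qj/p\equiv-\eta$, so that $uj/p\equiv\eta\pmod1$. Both $u$ and $v$ are safe at $s=\frac jp+\frac1{4v}$, and
$$\|ps\|+\|qs\|=\frac p{4v}+\eta-\frac q{4v}\le\eta+\frac{p-1}{8p}\le\frac12 .$$
The last inequality says $8\lceil p/4\rceil\le3p+1$. It holds for $p=3,4$, and for $p\ge5$ because then $2p+6\le3p+1$. This contradicts (1).

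**Case 2: $p\nmid v$.** By (1), $u$ and $v$ are never both safe at a time $j/p$. By Lemma 1(ii), $p=5h$, where $h$ divides $u$ and $v$, and $v\equiv\pm2u\pmod p$. Since $v>u$, we have $v\ge2h$.

Let $s_0$ be any multiple of $1/p$ with $vs_0\equiv\frac15\pmod1$. One exists because $5\nmid v/h$. Then $us_0\equiv\pm\frac25$, so $u$ and $v$ are both safe at $s_0+\frac1{20v}$. By (1),
$$\|qs_0\|>\frac12-\frac{p+q}{20v}>\frac14 .\tag{3}$$
The same holds with $s_0+i/h$ in place of $s_0$. So $h\mid q$ by (F1), and primitivity gives $h=1$.

Thus $p=5$ and $q\in\{2,4\}$. By (3), $\|qs_0\|=\frac25$, so $q\equiv\pm u\pmod5$. The first inequality in (3) becomes $2v<5+q$.

- If $q=2$, then $u<v\le3$, which forces $u=2=q$. This was excluded.
- If $q=4$, then $u<v\le4$, which forces $u=1$ and $v\in\{2,3\}$. Now $s=\frac14$ contradicts (1). ∎

## 4. Completing a Schur triple

**Proposition 4.** *$V$ is $\{1,2,3,4k\}$, or $\{1,3,4,14\}$, or $V(x,y)$ with $\gcd(x,y)=1$ and $x\ne y$.*

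*Proof.* Take a Schur triple in $V$. Its greatest common divisor is 1, so its members are pairwise coprime and exactly two are odd. Give them signs and names so that
$$a+b+c=0,\qquad a,c\text{ odd},\qquad|a|<c .$$
Let $w$ be the fourth speed, and let $e\in\{0,2\}$ be the residue of $a-c$ modulo 4.

### The general case: $c\ge e+4$

Let $\Delta$ be the triangle $X,Y,Z\ge0$, $X+Y+Z=1$. Say that $(X,Y,Z)\in\Delta$ is *visited* at time $t$ if
$$4at\equiv1+X,\qquad4bt\equiv1+Y,\qquad4ct\equiv1+Z\pmod4 .$$
Any two of these congruences imply the third. At such a time $a,b,c$ are safe, so $w$ is unsafe.

Let $I=\{i\in\mathbb Z:\ 0\le i\le c,\ i\equiv e \pmod 4\}$. It contains $e$ and $e+4$. For $i\in I$ the point
$$P_i=\Big(\frac ic,\ 1-\frac ic,\ 0\Big)$$
is visited. Indeed, $4\mid c+i-a$ and $\gcd(a,c)=1$, so there is an integer $j$ with $a(4j+1)\equiv c+i\pmod{4c}$. Take $t=\frac{4j+1}{4c}$.

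**Step 1: a linear function that records the position of $w$.** Write $w=ka+lc$ with integers $k,l$ and $|k|<c/2$. At a visit to $(X,Y,Z)$,
$$4wt\equiv k+l+kX+lZ\pmod4 .$$
So the positions of $w$ at $P_i$ and $P_{i+4}$ differ by $k/c$ modulo 1. By (F2) there is an integer $\beta\equiv k+l\pmod4$ with $|\beta+ki/c|<1$ for all $i\in I$. Put $\alpha=\beta+k$, $\gamma=\beta+l$, and define on $\Delta$
$$f=\beta+kX+lZ=\alpha X+\beta Y+\gamma Z .$$
Then $4wt\equiv f\pmod 4$ at every visit, and
$$w=\alpha a+\beta b+\gamma c,\qquad4\mid\alpha+\beta+\gamma,\qquad|f(P_i)|<1\quad(i\in I).$$

**Step 2: $|\alpha|$, $|\beta|$ and $|\alpha+\beta|$ are at most 1.** We have $|\beta+ke/c|<1$ and $|k|<c/2$. So $\beta=0$ if $e=0$, and $|\beta|\le1$ if $e=2$.

Let $i=\max I$, so that $i\ge e+4$ and $c\le i+3$. At $P_i$ we have $X\ge\frac{e+4}{e+7}$ and $|\alpha|X<1+|\beta|Y$. For $e=0$ this gives $\frac47|\alpha|<1$. For $e=2$ it gives $\frac23|\alpha|<\frac43$. So $|\alpha|\le1$. Finally, $\alpha=\beta=\pm1$ would give $|f(P_i)|=1$, so $|\alpha+\beta|\le1$.

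**Step 3: $\alpha+\beta+\gamma=0$.** Suppose not. Changing the signs of $w,\alpha,\beta,\gamma$ if necessary, we may assume $\alpha+\beta+\gamma\ge4$. Then $f\ge1$ at every point of $\Delta$ with $Z=\frac25$:

- If $\alpha,\beta\ge0$, then $\gamma\ge3$ and $f\ge\frac65$.
- Otherwise $\alpha+\beta\le0$, so $\gamma\ge4$ and $f\ge\frac85-\frac35=1$.

Start at a visit to $P_i$ and let time increase. The visited point moves in the direction $(a,b,c)$ for as long as it remains in $\Delta$. This line meets the plane $Z=\frac25$ at
$$Q_i=\Big(\frac{5i+2a}{5c},\ \frac{3c-2a-5i}{5c},\ \frac25\Big),$$
which lies in $\Delta$ if
$$-2a\le5i\le3c-2a.\tag{4}$$
Some $i\in I$ satisfies (4):

- If $a>0$, take $i=e$. When $e=2$ we have $c\ge7$, so $3c-2a\ge c+4>10$.
- If $a<0$ and $c\ge7$, then (4) defines a subinterval of $[0,c]$ of length $3c/5>4$, which meets $I$.
- If $a<0$ and $c=5$, then $e=0$ and $a=-3$. Take $i=4$.

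For this $i$, every point of the segment $P_iQ_i$ is visited. Since $f(P_i)<1\le f(Q_i)$, we have $f=1$ at some visited point. There $w$ is safe, a contradiction.

**Conclusion.** By Steps 2 and 3, and since $w\ne0$, the triple $(\alpha,\beta,\gamma)$ is a permutation of $(1,-1,0)$. Hence
$$V=\{|g|,\ |g'|,\ |g+g'|,\ |g-g'|\}$$
for two of the numbers $a,b,c$, say $g,g'$ with $|g|<|g'|$. This is $V(x,y)$ with $y=|g|$ and $x=|g'|-|g|$. These are coprime and distinct, because $V$ is primitive and has four elements.

### The four remaining triples: $c<e+4$

Now $(a,c)$ is $(-1,3)$, $(1,3)$, $(-1,5)$ or $(3,5)$. So the triple is $\{1,2,3\}$, $\{1,3,4\}$, $\{1,4,5\}$ or $\{3,5,8\}$. We take $w>0$.

The triple $\{1,2,3\}$ is safe at $t=\frac14$, so in that case $4\mid w$.

Each of the other three is safe throughout the interval $[j/n,\ j/n+\ell]$ shown in the table below. Let $\rho/n\in(-\frac14,\frac14)$ be the position of $w$ at time $j/n$, so that $jw\equiv\rho\pmod n$. Since $w$ stays unsafe on the whole interval, $\rho/n+w\ell<\frac14$. The table lists these conditions and all their solutions.

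| Triple | Interval | Range of $\rho$ | Congruence | Inequality | Solutions $w$ |
|---|---|---|---|---|---|
| $\{1,3,4\}$ | $[\frac5{12},\frac7{16}]$ | $-2,\dots,2$ | $w\equiv5\rho \pmod{12}$ | $w+4\rho<12$ | $2,5,7,14$ |
| $\{1,4,5\}$ | $[\frac5{16},\frac7{20}]$ | $-3,\dots,3$ | $w\equiv-3\rho \pmod{16}$ | $3w+5\rho<20$ | $3,6,9$ |
| $\{3,5,8\}$ | $[\frac9{20},\frac{15}{32}]$ | $-4,\dots,4$ | $w\equiv9\rho \pmod{20}$ | $3w+8\rho<40$ | $2,4,9,11,13$ |

The first row gives $V(2,1)$, $V(3,1)$, $V(1,3)$ and $\{1,3,4,14\}$. The second gives $V(3,1)$, $V(4,1)$ and $V(1,4)$. In the third, $w=4$ and $w=9$ are impossible, since all speeds from 3 to 9 are safe at $t=\frac1{12}$. The other solutions give $V(2,3)$, $V(5,3)$ and $V(3,5)$. ∎

## 5. The values

It remains to compute $\mathrm{ML}$ for the sets of Proposition 4. This part was already done by hand in earlier work, and we include it for completeness. The two triangles used for (b) are those of [11], whose approach follows [7].

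### The sets $\{1,2,3,4k\}$

Let $\delta=\frac k{4k+1}\ge\frac15$. At $t=\delta$ the four distances $\|vt\|$ are $k,\ 2k,\ k+1,\ k$, each divided by $4k+1$. So $\mathrm{ML}\ge\delta$.

Suppose that all four distances exceed $\delta$ at some time $t$. By symmetry we may take $t\in[0,\frac12]$. The speeds 1 and 2 give $\delta<t<\frac25$, and then the speed 3 gives $3t<1-\delta$. Hence $|t-\frac14|<\frac14-\delta$, and
$$\|4kt\|\le4k\,\big|t-\tfrac14\big|<k-4k\delta=\delta,$$
a contradiction. So $\mathrm{ML}=\delta$.

### The set $\{1,3,4,14\}$

At $t=\frac7{17}$ the distances are $\frac7{17},\frac4{17},\frac6{17},\frac4{17}$. Suppose that all four exceed $\frac4{17}$ at $t=T/17\in[0,\frac12]$. The speed 1 gives $T>4$. The speed 4 then gives $\frac{21}4<T<\frac{15}2$, and the speed 3 then gives $T>7$. So $98<14T<105$, and $14T$ is within 4 of $102=6\cdot17$, a contradiction. Thus $\mathrm{ML}=\frac4{17}$.

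### The sets $V(x,y)$ with $\gcd(x,y)=1$

A pair $(X,Y)$ is congruent to $(xt,yt)$ modulo 1 for some $t$ if and only if $yX-xY\in\mathbb Z$. Necessity is clear. For sufficiency, take $t=\lambda X+\mu Y$, where $\lambda,\mu$ are integers with $\lambda x+\mu y=1$.

Let $\delta>0$. Suppose that $X,\ Y,\ X+Y,\ X+2Y$ are all at distance at least $\delta$ from $\mathbb Z$, with $0<X,Y<1$. Replacing $(X,Y)$ by $(1-X,1-Y)$ if necessary, which reverses time, we may assume $X+Y\le1$. Then $(X,Y)$ lies in one of the triangles
$$
\begin{aligned}
&\{X\ge\delta,\quad Y\ge\delta,\quad X+2Y\le1-\delta\},\\
&\{X\ge\delta,\quad X+Y\le1-\delta,\quad X+2Y\ge1+\delta\}.
\end{aligned}
$$
Conversely, all four distances are at least $\delta$ on both triangles. So $\mathrm{ML}(V(x,y))\ge\delta$ exactly when $yX-xY$ takes an integer value on one of them.

Both triangles are empty for $\delta>\frac14$. For $\delta=\frac14-\varepsilon$ with $0\le\varepsilon<\frac14$, their vertices are, respectively,
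$$(\tfrac14,\tfrac14)+\varepsilon\{(-1,-1),(-1,1),(3,-1)\},\qquad(\tfrac14,\tfrac12)+\varepsilon\{(-1,0),(-1,2),(3,-2)\}.$$
The values of $yX-xY$ on them therefore form the intervals $[\frac C4-\varepsilon A,\ \frac C4+\varepsilon B]$ with
$$(A,B,C)=(x+y,\ x+3y,\ y-x)\quad\text{and}\quad(A,B,C)=(2x+y,\ 2x+3y,\ y-2x).$$

If $r=0$ or $r'=0$, one interval contains an integer at $\varepsilon=0$, and $\mathrm{ML}=\frac14$.

Otherwise, note that $A\le B\le3A$ for both intervals. So each first contains an integer at $\varepsilon=\frac1{4N}$, where
$$N=A,\quad B/2,\quad B\qquad\text{for}\qquad C\equiv1,\quad2,\quad3\pmod4,$$
respectively. Since $A\equiv C\pmod2$ and $B\equiv-C\pmod4$, the number $N$ is an odd integer, and clearly $N>1$. It equals $2m_1+1$ for the first interval and $2m_3+1$ for the second. Hence $m_1,m_3$ are integers and
$$\mathrm{ML}(V(x,y))=\frac14-\frac1{4(2m+1)}=\frac m{4m+2}.$$

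Together with Proposition 4, these three computations prove the Theorem. ∎

## 6. The spectrum

The set of values [11, Theorem 1.2] now also follows without a computer.

**Corollary.** *The values of $\mathrm{ML}$ below $\frac14$ on sets of four distinct positive integers are exactly the numbers $m/(4m+2)$ with $m\ge2$ and $m\ne3$. The only primitive sets with $\mathrm{ML}=\frac15$ are $\{1,2,3,4\}$ and $\{1,3,4,7\}$.*

*Proof.* Scaling does not change $\mathrm{ML}$, so we consider primitive sets. Family (a) gives $m=2k$, and (c) gives $m=8$.

In (b) we have $2m_3+1>x+y$, so $m\le3$ forces $x+y\le6$. The pairs $(x,y)$ allowed in (b) with $x+y\le6$ are
$$(2,1),\ (1,3),\ (3,1),\ (4,1),\ (1,4),\ (2,3),$$
and they give $m=2,2,4,4,6,6$. So $m=1$ and $m=3$ never occur, and $m=2$ occurs only for the two stated sets.

Finally, the examples of Fan and Sun [6] give the remaining odd values: $V(1,7)$ has $m=5$, and $V(4s+3,8)$ has $m=2s+7$ for $s\ge0$. ∎
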